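\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[ruled,linesnumbered]{algorithm2e}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bD}{\bar{\Delta}}

\begin{document}
\title{A Logarithmic Optimality Gap for the Age of Information in Multihop Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedewy, Sun, and Shroff showed that in a tree network with New-Better-than-Used (NBU) transmission times, the non-preemptive Last-Generated, First-Served (LGFS) policy attains the optimum average age up to an additive gap. That gap grows linearly with the number $k$ of hops. In this paper, we reduce the gap to $O(\log k)$ and remove the assumption on the transmission times. The policy is a distributed, preemptive LGFS policy with pacing and timeouts. We also prove that $\log k$ is the right order: no policy that uses time stamps only through their order does better in the worst case. For NBU transmission times and an arbitrary topology, where no such guarantee was known, we obtain a gap of $O(k^{1/4}\sqrt{\log k})$. Finally, we show that the worst-case gap of non-preemptive LGFS on trees is the sum of the mean transmission times along the path, so a change of policy is necessary. All upper bounds hold for arbitrary packet generation and arrival times.
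\end{abstract}

\section{Introduction}
Monitoring and control systems act on the latest update they have received, and this update has often crossed many links. Its staleness is measured by the \emph{age of information} \cite{KYG}. If the freshest packet held by a node at time $t$ was generated at time $U(t)$, then the age at that node is $\Delta(t)=t-U(t)$.

Bedewy, Sun, and Shroff \cite{BSS} studied age minimization for one flow in an interference-free multihop network. They proved that preemptive Last-Generated, First-Served (LGFS) scheduling is optimal for exponential transmission times, and observed that it can be very poor for other distributions. For New-Better-than-Used (NBU) transmission times on a tree, they proved \cite[Theorem 2]{BSS} that the average age of non-preemptive LGFS exceeds the optimum by at most
\begin{equation}\label{eq:old}
m_1+2(m_2+\dots+m_k),
\end{equation}
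where $m_1,\dots,m_k$ are the mean transmission times on the path to the node. This gap is about twice the mean time needed to cross the path. The theorem also excludes heavy-tailed transmission times and networks with more than one route to a node \cite[Remark 1]{BSS}.

In this paper, we show that a simple policy need not lose a constant at every hop. Suppose that packets enter the network a few mean transmission times apart and are then forwarded preemptively. Each preemption wastes some service, but it also merges two packets into one. The packets behave like coalescing random walks, and a given piece of information suffers only $O(\log k)$ preemptions on average in $k$ hops. Table~\ref{tab} lists the results.

\begin{table}[h]
\centering
\caption{Gap from the optimum average age at hop distance $k$, for links of bounded mean.}\label{tab}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Result} & \textbf{Transmission times} & \textbf{Topology} & \textbf{Policy} & \textbf{Gap}\\ \hline
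\cite[Theorem 2]{BSS} & NBU & Tree & Non-preemptive LGFS & at most \eqref{eq:old}\\ \hline
Theorem \ref{thm:tree} & Arbitrary & Tree & Paced LGFS & $O(\log k)$\\ \hline
Theorem \ref{thm:conv} & Uniform on $\{5,6\}$ & Line & Any order-based policy & $\Omega(\log k)$ in the worst case\\ \hline
Theorem \ref{thm:gen} & NBU & Arbitrary & Paced LGFS & $O(k^{1/4}\sqrt{\log k})$\\ \hline
Theorem \ref{thm:np} & NBU in expectation & Tree & Non-preemptive LGFS & $m_1+\dots+m_k$, tight\\ \hline
\end{tabular}
\end{table}

\subsection{Our Contributions}
\begin{itemize}
\item For trees with arbitrary transmission time distributions, one distributed policy is within $O(\log k)$ of the optimum at all nodes simultaneously (Theorem~\ref{thm:tree}). The same theorem determines the optimum average age up to this error.
\item The logarithm cannot be removed, either from the estimate of the optimum or from the gap of any policy that only compares time stamps (Theorem~\ref{thm:conv}).
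\item For NBU transmission times on any directed graph, the optimum is given by a first-passage percolation time up to $O(k^{1/4}\sqrt{\log k})$, and paced LGFS attains it to this accuracy (Theorem~\ref{thm:gen}). We do not know whether this rate is optimal.
\item The bound \eqref{eq:old} for non-preemptive LGFS improves to $m_1+\dots+m_k$, and this is tight (Theorem~\ref{thm:np}).
\end{itemize}

\section{Related Work}
For a single hop with NBU service times, non-preemptive LGFS is within one mean service time of the optimum \cite{BSS1}. Preemption thresholds for a single link with general service times are studied in \cite{AYP,Akar,LIU}. The timeout that we use is the optimal restart rule of Luby, Sinclair, and Zuckerman \cite{LSZ}, and Lemma~\ref{lem:treeLB} is a version of their lower bound.

In multihop networks, the age under fixed policies has been evaluated for lines of preemptive memoryless servers \cite{Yates} and for links that update at renewal epochs \cite{KU}. Scheduling under wireless interference is treated in \cite{TTM}. Maranzatto and Michelen \cite{MM} identified the age in Poisson gossip networks with a first-passage percolation time. Lemma~\ref{lem:fppLB} is a one-sided analogue that covers NBU links and all policies. To our knowledge, \eqref{eq:old} is the best previous additive guarantee against all causal policies for non-exponential multihop networks.

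Our proofs borrow three further ideas. Lemma~\ref{lem:age} is a form of the parallelogram decomposition in \cite{BSS}. Lemma~\ref{lem:surv} is modeled on the $t^{-1/2}$ density decay of one-dimensional coalescing random walks \cite{BG}. The variance bound in Lemma~\ref{lem:sens} follows the approach of Kesten \cite{Kesten}.

\section{Model and Formulation}
\subsection{Notations and Definitions}
We write $x_+=\max\{x,0\}$ and $\bar F=1-F$. Logarithms are natural unless a base is shown. The relation $X\le_{\rm st}Y$ means that $\Prob[X>x]\le\Prob[Y>x]$ for all $x$.

\begin{definition}
A positive random variable $X$ with distribution $F$ is \textbf{NBU} if $\bar F(x+y)\le\bar F(x)\bar F(y)$ for all $x,y\ge0$. It has \textbf{mean residual life at most $\mu$} if $\E(X-x)_+\le\mu\bar F(x)$ for all $x\ge0$. It is \textbf{NBU in expectation (NBUE)} if this holds with $\mu=\E X<\infty$.
\end{definition}
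NBU variables have finite mean, and integrating over $y$ shows that they are NBUE.

\subsection{Network Model}
We use the model of \cite{BSS}. The network is a finite directed graph with link set $\mathcal L$, in which every node is reachable from the gateway, node $0$. It is a \emph{tree} if every other node has exactly one incoming link. All links can be active at once, and each has a buffer for at least one packet.

Packet $n$ is generated at time $s_n>0$ and reaches the gateway at time $a_n\ge s_n$. These times are arbitrary, except that finitely many packets arrive in any bounded interval. We denote the two sequences by $\mathcal I$ and regard them as fixed. Each transmission on link $e$ requires a service time $X_e\in(0,\infty)$ with distribution $F_e$ and mean $m_e\le\infty$. These times are independent across links and transmissions.

\subsection{Scheduling Policy}
A link serves one transmission at a time. It may idle, pause and resume a transmission, abort it, or start a new transmission of a packet that its origin node has received. A completion is processed before any decision at the same instant, and finitely many decisions are made in bounded time.

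Let $\Pi$ be the set of causal policies, which learn about a service time only by observing whether the transmission has completed. They may be centralized, randomized, and tailored to $\mathcal I$. Thus $\Pi$ contains the policies of \cite{BSS}, whether a preempted packet is resumed or sent anew. For NBUE links, the policies proposed below never resume or repeat a transmission, so our results hold under either convention.

\begin{definition}
A policy is \textbf{order-based} if it depends on the generation times only through their order.
\end{definition}
First-Come First-Served, Last-Come First-Served, LGFS, and all policies proposed here are order-based.

\subsection{Age Performance Metric}
Let $U_j(t)$ be the largest generation time received by node $j$ up to time $t$, or $0$ if there is none, and let $\Delta_j(t)=t-U_j(t)$. The average age and its optimum are
\[
\bD_{j,\pi}=\limsup_{t\to\infty}\frac1t\,\E\int_0^t\Delta_j(u)\,du,\qquad \bD_j^*=\inf_{\pi\in\Pi}\bD_{j,\pi}.
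\]
The \emph{gap} of $\pi$ at node $j$ is $\bD_{j,\pi}-\bD_j^*$. The average age $\bD_0$ at the gateway does not depend on the policy. We assume that it is finite, since otherwise all average ages are infinite.

\section{Main Results}
\subsection{General Transmission Times, Tree Topology}
The \emph{paced LGFS} policy is given in Algorithm~\ref{alg}. Each link $e$ has a period $P_e\ge0$ and a timeout $\theta_e\in(0,\infty]$. A \emph{job} sends one packet, and starts over whenever a transmission has lasted $\theta_e$ without completing.

\begin{algorithm}[h]
$\alpha:=0$; $t_0:=-\infty$\;
\For{each time $t$}{
\If{$U_u(t)>\alpha$ and $t\ge t_0+P_e$}{
Discard the current job, if there is one\;
Start a job with the freshest packet at node $u$\;
$\alpha:=U_u(t)$; $t_0:=t$\;}}
\caption{Paced LGFS policy at the link $e=(u,v)$.}\label{alg}
\end{algorithm}

By Wald's identity, an undisturbed job with timeout $\theta$ has mean duration $L_e(\theta)$, where
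\[
L_e(\theta)=\frac{\E\min\{X_e,\theta\}}{F_e(\theta)},\qquad \ell_e=\inf_{0<\theta\le\infty}L_e(\theta).
\]
The number $\ell_e$ is finite even if $m_e=\infty$. For an NBUE link, $\E\min\{X_e,\theta\}\ge m_eF_e(\theta)$, so $\ell_e=m_e$ and we take $\theta_e=\infty$.

On a tree, let $\mathcal P_j$ be the path from $0$ to $j$, and let $\hat\ell_j=\max_{e\in\mathcal P_j}\ell_e$.\footnote{In the degenerate case $\ell_e=0$, replace $\ell_e$ by an arbitrary positive number in the definition of $\hat\ell_j$.} The \emph{scale} $\mu_e$ of the link $e$ into $j$ is the smallest integer power of $2$ that exceeds $\hat\ell_j$. We set $P_e=4\mu_e$ if $e$ leaves the gateway or has a larger scale than the link before it, and $P_e=0$ otherwise. The timeout $\theta_e$ minimizes $L_e$; Lemma~\ref{lem:timeout} covers the case in which no minimizer exists.

\begin{theorem}\label{thm:tree}
There is an absolute constant $C$ such that, for every tree, all transmission time distributions, all $\mathcal I$, and every node $j$ at $k\ge1$ hops from the gateway,
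\begin{equation}\label{eq:main}
\bD_0+\sum_{e\in\mathcal P_j}\ell_e\;\le\;\bD_j^*\;\le\;\bD_{j,\text{paced}}\;\le\;\bD_0+\sum_{e\in\mathcal P_j}\ell_e+C\,\hat\ell_j\log(k+1).
\end{equation}
\end{theorem}
\begin{proof}[Proof sketch]
The age added by the network is an average of the times that information takes to reach node $j$. No policy carries information over link $e$ in mean time less than $\ell_e$. Under paced LGFS, we group the packets that follow a given one by their initial distance $x$ behind it, on a dyadic scale. A group is unlikely to catch up before the accumulated variance is of order $x^2$, and by then only $O(1)$ of its packets survive on average. Each of the $O(\log k)$ relevant groups therefore causes $O(1)$ preemptions. The full proof is in Appendix~\ref{app:tree}.
\end{proof}

For NBU links, Theorem~\ref{thm:tree} replaces \eqref{eq:old} by $C\log(k+1)\max_i m_i$. When the numbers $\ell_e$ are comparable, it gives $\bD_{j,\text{paced}}/\bD_j^*=1+O(k^{-1}\log k)$, uniformly in $\mathcal I$.

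\begin{remark}
We have not optimized $C$, and the proof gives a large value. For NBUE links and moderate $k$, Theorem~\ref{thm:np} gives the better numerical bound.
\end{remark}

\subsection{Two-Point Transmission Times, Line Topology}
We next show that the order $\log k$ is optimal. For $k>32$, let $q_k$ be the largest integer $q$ with $32^{2q+1}<k$. Thus $q_k=\frac1{10}\log_2k-O(1)$.

\begin{theorem}\label{thm:conv}
Consider the line $0\to1\to\dots\to k$ with $k>32$, in which each transmission time equals $5$ or $6$ with equal probability. This distribution is NBU, and $\ell_e=11/2$.
\begin{enumerate}
\item[(i)] If $s_n=a_n=n$ for all $n$, then $\bD_k^*\ge\bD_0+\frac{11}2k+\frac{q_k}{36}$.
\item[(ii)] For every order-based policy $\pi\in\Pi$ and every $\epsilon>0$, there is an $\mathcal I$ for which $\bD_{k,\pi}-\bD_k^*\ge\frac{q_k}{36}-\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof sketch]
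Two packets that start a distance $d$ apart meet after about $d^2$ hops with constant probability. Whatever the policy does at that point, one of them loses a unit of time. Different scales $d$ produce losses in disjoint ranges of hops, so these losses add up. The full proof is in Appendix~\ref{app:conv}.
\end{proof}

Part (i) shows that the last term of \eqref{eq:main} is really present in the optimum. Part (ii) shows that paced LGFS has the best possible worst-case gap, up to a constant factor, among order-based policies, including centralized ones.

\subsection{New-Better-than-Used Transmission Times, General Topology}
With several routes, the path sum is replaced by the first-passage time
\[
\tau_j=\min_{\text{paths }\mathcal P\text{ from }0\text{ to }j}\ \sum_{e\in\mathcal P}W_e,
\]
where the $W_e\sim F_e$ are independent. Suppose that $m_e\le\mu$ for all links and that every node can be reached in at most $k$ hops. Set
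\begin{equation}\label{eq:cP}
c=\mu(4+\log k),\qquad P=4c+k^{1/4}\sqrt{c\mu}.
\end{equation}
We run Algorithm~\ref{alg} without timeouts, with period $P$ on the links leaving the gateway and period $0$ elsewhere.

\begin{theorem}\label{thm:gen}
There is an absolute constant $C$ such that, for every directed graph with NBU transmission times, all $\mathcal I$, and every node $j\neq0$,
\[
\bD_0+\E\tau_j\;\le\;\bD_j^*\;\le\;\bD_{j,\text{paced}}\;\le\;\bD_0+\E\tau_j+C\mu\,k^{1/4}\sqrt{\log(k+1)}.
\]
\end{theorem}
\begin{proof}[Proof sketch]
We move the clock of the $n$-th packet back by $nc$. In the shifted time, the packets that matter at a link receive at least $c$ units of service before any preemption, and information spreads essentially as fast as in first-passage percolation. Undoing the shift costs $c$ times the index of the packet that reaches $j$ first in shifted time. The mean of this index is $O(\mu\sqrt k/P)$. The full proof is in Appendix~\ref{app:gen}.
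\end{proof}

The gap does not depend on the number of nodes or routes, and the graph may have cycles.

\subsection{NBUE Transmission Times, Preemption is Not Used}
Under non-preemptive LGFS \cite{BSS}, a free link sends the freshest packet in its buffer, and a full buffer drops the oldest packet.

\begin{theorem}\label{thm:np}
On a tree with NBUE transmission times, the gap of non-preemptive LGFS at node $j$ is at most $\sum_{e\in\mathcal P_j}m_e$ for all $\mathcal I$. Equality holds on a line with exponential transmission times of means $m_1<\dots<m_k$, infinite buffers, and $s_n=a_n=nm_1/2$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:np}.
\end{proof}

This bound is smaller than \eqref{eq:old} for every $k\ge2$. Its tightness shows that no analysis of non-preemptive LGFS can give a sublinear gap.

\section{Conclusion}
On trees, the best worst-case gap of an order-based policy is of order $\log k$, and paced LGFS attains it for all transmission time distributions. Two questions remain open. For NBU links on general graphs, our bounds leave the gap between $\log k$ and $k^{1/4}\sqrt{\log k}$. We also do not know whether a policy that uses the values of the time stamps, without knowing future arrivals, can have a gap independent of $k$.

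\appendices
\section{Preliminary Lemmas}
Call a packet \emph{$s$-fresh} if it was generated at or after time $s$. Let $f_j(s)$ be the first time that node $j$ holds an $s$-fresh packet, and let $D_j(s)=f_j(s)-f_0(s)$. The time $f_0(s)$ is deterministic, and it is finite because $\bD_0<\infty$.

\begin{lemma}\label{lem:age}
For every policy $\pi$ and every $A<\infty$,
\[
\liminf_{t\to\infty}\frac1t\int_0^t\E\min\{D_j(s),A\}\,ds\le\bD_{j,\pi}-\bD_0\le\limsup_{t\to\infty}\frac1t\int_0^t\E D_j(s)\,ds.
\]
\end{lemma}
\begin{proof}
We have $\Delta_j(u)-\Delta_0(u)=\int_0^\infty\one\{f_0(s)\le u<f_j(s)\}\,ds$. Therefore
\[
\int_0^t(\Delta_j(u)-\Delta_0(u))\,du=\int_0^{U_0(t)}\min\{D_j(s),t-f_0(s)\}\,ds.
\]
The upper bound follows from $U_0(t)\le t$. For the lower bound, keep only $s\le U_0(t-A)$, for which $t-f_0(s)\ge A$. Since $\Delta_0(t)^2/2\le\int_0^t\Delta_0(u)\,du=O(t)$, we have $U_0(t-A)/t\to1$.
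\end{proof}

\begin{lemma}\label{lem:mom}
Let $Y$ have mean $m$, variance $\sigma^2$, and mean residual life at most $\mu$. Then, for $y\ge0$,
\[
\sigma^2\le\mu^2,\quad \E|Y-m|^3\le3\mu\sigma^2,\quad \E e^{Y/(2\mu)}\le2,\quad \E(Y-y)_+\le\mu e^{-y/\mu},\quad \Prob[Y\ge y]\le e^{1-y/\mu}.
\]
\end{lemma}
\begin{proof}
Let $G(y)=\E(Y-y)_+$, so that $G(y)\le\mu\Prob[Y>y]$ and $m\le\mu$. For integers $p\ge2$ and $a\ge0$,
\[
\E(Y-a)_+^p=p(p-1)\int_a^\infty(y-a)^{p-2}G(y)\,dy\le p\mu\,\E(Y-a)_+^{p-1}.
\]
Taking $a=0$ gives $\sigma^2\le2\mu m-m^2\le\mu^2$ and $\E Y^p\le p!\mu^p$. These imply the first and third claims. Taking $a=m$ and $p=3$, and using $(m-Y)_+\le\mu$, gives the second. The fourth follows from $G'\le-G/\mu$ almost everywhere. The last follows from $\mu\Prob[Y\ge y]\le G(y-\mu)$ for $y\ge\mu$, and is trivial for $y<\mu$.
\end{proof}

The next lemma is the usual principle of deferred decisions.

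\begin{lemma}\label{lem:slot}
Independent random variables are revealed one at a time in an adaptively chosen order. Before it is revealed, a variable may be assigned, on the basis of the past, to an empty slot whose prescribed distribution equals its own. Slots that stay empty are filled with new independent variables. Then the contents of the slots are independent and have the prescribed distributions.
\end{lemma}
\begin{proof}
Fix finitely many slots, and for each a positive test function bounded away from $0$ and $\infty$, normalized to have mean one under the prescribed distribution. The product of the test functions over the slots filled so far is a bounded martingale. Hence the final product has mean one.
\end{proof}

\section{Proof of Theorem \ref{thm:tree}}\label{app:tree}
We begin with the lower bound and the choice of timeouts.

\begin{lemma}\label{lem:treeLB}
On a tree, $\bD_j^*\ge\bD_0+\sum_{e\in\mathcal P_j}\ell_e$.
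\end{lemma}
\begin{proof}
Fix a policy, $s$, $A>0$, and a link $e=(u,v)$. Let $D=f_v(s)-f_u(s)$, with $D=\infty$ if $f_v(s)=\infty$, and let $p=\Prob[D\le A]$. Let $X_r$ be the service time of the $r$-th transmission on $e$. If this transmission carries an $s$-fresh packet, let $w_r$ be the service that it receives during $[f_u(s),f_u(s)+\min\{D,A\}]$. Otherwise let $w_r=0$.

Let $c_r$ be the value of $w_r$ when $X_r$ is replaced by $\infty$ and all other randomness is unchanged. Then $c_r$ is independent of $X_r$. By causality, $w_r=\min\{X_r,c_r\}$, and $D\le A$ implies $X_r\le c_r$ for some $r$. The definition of $\ell_e$ now gives
\[
\E\min\{D,A\}\ge\sum_r\E\min\{X_r,c_r\}\ge\ell_e\sum_r\Prob[X_r\le c_r]\ge\ell_ep.
\]
Also $\E\min\{D,A\}\ge A(1-p)$. Together these give $\E\min\{D,A\}\ge\ell_eA/(A+\ell_e)$. Summing over the $k$ links of the path,
\[
\E\min\{D_j(s),kA\}\ge\sum_{e\in\mathcal P_j}\frac{\ell_eA}{A+\ell_e}.
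\]
Apply Lemma~\ref{lem:age} and let $A\to\infty$.
\end{proof}

\begin{lemma}\label{lem:timeout}
There is a timeout $\theta_e$ for which the job time $Y_e$ has mean at most $\ell_e+\mu_e/|\mathcal L|$ and mean residual life at most $\mu_e$. Any minimizer of $L_e$ has these properties.
\end{lemma}
\begin{proof}
Suppose that $L_e(\theta_e)=\ell_e$. If the current transmission of a job has lasted $x<\theta_e$, the mean remaining job time is
\[
\frac{\ell_e-\E\min\{X_e,x\}}{\bar F_e(x)}\le\frac{\ell_e-\ell_eF_e(x)}{\bar F_e(x)}=\ell_e<\mu_e.
\]
The function $L_e$ is lower semicontinuous on $(0,\infty]$. So if it has no minimizer, then $L_e(\theta)\to\ell_e$ along a sequence $\theta\to0$. The mean remaining job time is always at most $\theta+L_e(\theta)$, so a late term of this sequence works.
\end{proof}

For the upper bound, we analyze a line of links $1,\dots,k$ with a common scale $\mu$. Packets $0,1,\dots$ (finitely or infinitely many) enter link $1$ at deterministic times $r_n$ with $r_{n+1}-r_n\ge4\mu$. A packet entering a link discards the job in progress there.

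Packet $n$ has job time $Y_i^n$ on link $i$. These times are independent, their distribution depends only on $i$, and they have mean residual life at most $\mu$. Write
\[
\sigma_i^2=\Var Y_i^n,\qquad V_h=\sum_{i\le h}\sigma_i^2,\qquad S_h^n=\sum_{i\le h}Y_i^n.
\]
If packet $n$ reaches node $h$, it does so at time $r_n+S_h^n$. Surviving packets stay in order, and no packet is affected by earlier ones. Which packets reach node $h$, and when, is determined by the job times on links $1,\dots,h$.

We use the Berry--Esseen inequality in the following form \cite{Shev}. For independent centered $\zeta_i$ with total variance $v>0$, the distribution function of $\sum_i\zeta_i/\sqrt v$ differs from the standard normal one by at most $0.56\,v^{-3/2}\sum_i\E|\zeta_i|^3$.

\begin{lemma}\label{lem:surv}
Let $B$ be a set of packets whose entry times lie in an interval of length $x$. Let $Q(h)$ be the expected number of them that reach node $h$. Then, for all $h$,
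\begin{align}
Q(h)&\le100\Big(1+\frac{x}{\sqrt{\mu^2+V_h}}\Big),\label{eq:Q}\\
\sum_{i\le h}\sigma_i^2Q(i-1)&\le100\big(V_h+2x\sqrt{V_h}\big).\label{eq:Qsum}
\end{align}
\end{lemma}
\begin{proof}
We use induction on $h$. Inequality \eqref{eq:Qsum} follows from \eqref{eq:Q} at smaller indices, because $\mu^2+V_{i-1}\ge V_i$ and $\sum_{i\le h}\sigma_i^2/\sqrt{V_i}\le2\sqrt{V_h}$ (terms with $\sigma_i=0$ are omitted).

Let $y=\sqrt{V_h}$. If $y<100\mu$, then \eqref{eq:Q} follows from $|B|\le1+x/(4\mu)$. Suppose that $y\ge100\mu$. We divide the packets of $B$ that reach node $h$ into three types.

\emph{Type 1: $|S_h^n-\E S_h^n|>4y$.} The sum $\sum_{i\le h}(Y_i^n-\E Y_i^n)\one\{n\text{ reaches }i-1\}$ has orthogonal terms, and it equals $S_h^n-\E S_h^n$ when $n$ reaches $h$. By Chebyshev's inequality and \eqref{eq:Qsum}, the expected number of such packets is at most $\frac{100}{16}(1+2x/y)$.

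\emph{Type 2: some later packet reaches node $h$ at most $y/10$ after packet $n$.} Let $h'<h$ be the largest index with $V_{h'}\le y^2/2$. Then $\mu^2+V_{h'}\ge y^2/2$ and $V_h-V_{h'}\ge y^2/2$. Condition on the job times of all later packets and on $Y_1^n,\dots,Y_{h'}^n$. This determines whether $n$ reaches $h'$, and also the first time at which a later packet reaches $h$. For $n$ to be of type 2, the independent sum $S_h^n-S_{h'}^n$ must lie in a given interval of length $y/10$. By the Berry--Esseen inequality and Lemma~\ref{lem:mom}, this has probability at most
\[
\frac1{10\sqrt\pi}+2\cdot0.56\cdot\frac{3\sqrt2\,\mu}{y}<\frac18.
\]
The expected number of such packets is thus at most $Q(h')/8\le\frac{100}8(1+\sqrt2\,x/y)$.

\emph{Type 3: all others.} Their arrival times at node $h$ lie in an interval of length $x+8y$ and are more than $y/10$ apart. There are at most $81+10x/y$ of them.

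Adding the three bounds gives $Q(h)\le100+41x/y$. This implies \eqref{eq:Q}, since $\sqrt{\mu^2+y^2}\le2y$.
\end{proof}

\begin{lemma}\label{lem:line}
The first time at which a packet reaches node $k$ has mean at most
\[
r_0+\sum_{i\le k}\E Y_i^0+\mu\,(2050\log_2k+4803).
\]
\end{lemma}
\begin{proof}
Let $Y_i^*$ be the job time on link $i$ of the first packet to enter that link, or an independent copy if no packet does. This packet is determined by the earlier links, so $\E Y_i^*=\E Y_i^0$.

Say that packet $n$ causes a \emph{restart} on link $i$ if it discards a job there before any packet has reached node $i$. Successive restarts are caused by packets of strictly increasing index. Hence, if packet $n$ causes the $q$-th restart, then $r_n-r_0\ge4q\mu$. Let $K$ be the number of restarts. Let $Z_q$ be the time of the job begun at the $q$-th restart, with $Z_q=0$ for $q>K$, and let $R_q=Z_1+\dots+Z_q$. If $K<\infty$, node $k$ is reached by time $r_0+\sum_iY_i^*+R_K$.

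Whether packet $n$ causes the $q$-th restart on link $i$ is determined by the job times on earlier links and those of earlier packets on link $i$. These also determine $Z_1,\dots,Z_{q-1}$ on that event. Consequently, by Lemma~\ref{lem:mom},
\[
\E R_K\le\mu\,\E K,\qquad \E e^{R_q/(2\mu)}\le2^q.
\]
It remains to bound $\E K$.

\emph{Step 1:} Call the $q$-th restart \emph{regular} if $R_q\le2q\mu$. By Markov's inequality, the expected number of other restarts is at most $\sum_{q\ge1}(2/e)^q<3$.

\emph{Step 2:} Suppose that packet $n$ causes the $q$-th restart, that it occurs on link $i$, and that it is regular. The packet enters the link before the discarded job would have ended, so
\[
r_n+S_{i-1}^n\le r_0+\sum_{h\le i}Y_h^*+R_{q-1}.
\]
Add $Y_i^n=Z_q$ to both sides and use $R_q\le(r_n-r_0)/2$. This gives
\begin{equation}\label{eq:catch}
M_i^n:=\sum_{h\le i}(Y_h^*-Y_h^n)\one\{n\text{ reaches }h-1\}\ \ge\ \frac{r_n-r_0}2.
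\end{equation}
For fixed $n$, the process $M_i^n$ is a martingale in $i$. Its $h$-th increment has variance at most $2\sigma_h^2\,\Prob[n\text{ reaches }h-1]$.

\emph{Step 3:} For $x=4\mu\cdot2^b$, $b=0,1,\dots$, let $B_x=\{n:x\le r_n-r_0<2x\}$. Each packet causes at most one restart. By \eqref{eq:catch}, Kolmogorov's maximal inequality, and \eqref{eq:Qsum}, the expected number of regular restarts caused by $B_x$ on links $1,\dots,h$ is at most
\begin{equation}\label{eq:block}
\frac{800\,(V_h+2x\sqrt{V_h})}{x^2}.
\end{equation}

If $x^2\le V_k$, take the least $h$ with $V_h\ge x^2$. Then $V_h\le2x^2$, and \eqref{eq:block} is less than $3900$. A packet that causes a restart on a later link must reach node $h$, and $Q(h)\le200$ by \eqref{eq:Q}. So $B_x$ contributes at most $4100$. Since $V_k\le k\mu^2$, there are at most $\frac12\log_2k$ such values of $x$.

If $x^2>V_k$, take $h=k$. Then \eqref{eq:block} is at most $2400\sqrt{V_k}/x$, and these terms sum to at most $4800$. Therefore $\E K\le2050\log_2k+4803$.
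\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
The first inequality is Lemma~\ref{lem:treeLB}, and the second is trivial. For the third, fix $s$ and divide $\mathcal P_j$ into maximal runs of links of equal scale.

Consider a run of scale $\mu$ from node $u$ to node $v$. Its first link has period $4\mu$, and its other links have period $0$. Condition on everything upstream of the run. The starting times of the jobs on its first link are then deterministic and at least $4\mu$ apart, and the first $s$-fresh job starts by time $f_u(s)+4\mu$. Earlier jobs do not affect this job or later ones. Thus Lemma~\ref{lem:line} applies, and with Lemma~\ref{lem:timeout} it gives
\[
\E[f_v(s)-f_u(s)]\le\sum_{e\text{ in the run}}\Big(\ell_e+\frac{\mu}{|\mathcal L|}\Big)+\mu\,(2050\log_2k+4807).
\]
The scales of the runs are distinct powers of $2$, each at most $2\hat\ell_j$, so their sum is at most $4\hat\ell_j$. Adding over the runs gives $\E D_j(s)\le\sum_{e\in\mathcal P_j}\ell_e+C\hat\ell_j\log(k+1)$. Lemma~\ref{lem:age} completes the proof.
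\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{app:conv}
The key step is the following lemma.

\begin{lemma}\label{lem:conv}
Let $a_n=n$ and $s_1<s_2<\cdots$. Under any policy, the average of $\delta_n=\E\min\{D_k(s_n),7k\}$ over any $2k$ consecutive indices $n$ is at least $\frac{11}2k+\frac{q_k}{36}$.
\end{lemma}
\begin{proof}
Nothing is learned about a transmission until it has received $5$ units of service, and we regard its service time as revealed at that moment. Let $\xi_{n,i}$ be the service time of the first $s_n$-fresh transmission on link $i$ to receive $5$ units, or an independent copy if there is none. By Lemma~\ref{lem:slot}, $\E\xi_{n,i}=11/2$.

Before it delivers an $s_n$-fresh packet, link $i$ must spend at least $\xi_{n,i}$ on such packets. Indeed, either that first transmission completes, or two transmissions receive $5$ units each. Hence the \emph{loss}
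\[
\lambda_{n,i}=f_i(s_n)-f_{i-1}(s_n)-\xi_{n,i}
\]
is nonnegative; we set it to $\infty$ if $f_i(s_n)=\infty$. Let $\Lambda_n=\sum_i\lambda_{n,i}$ and $\bar\Lambda_n=\E\min\{\Lambda_n,k\}$. Since $\sum_i\xi_{n,i}\le6k$, we have $\delta_n\ge\frac{11}2k+\bar\Lambda_n$.

\emph{Step 1: One link.} Fix $d=32^q$ with $1\le q\le q_k$, and let $n'=n+d$. Put $g_i=f_i(s_{n'})-f_i(s_n)$, so that $g_0=d$. When the times involved are finite,
\begin{equation}\label{eq:g}
g_i-g_{i-1}=\xi_{n',i}-\xi_{n,i}+\lambda_{n',i}-\lambda_{n,i}.
\end{equation}
Call link $i$ \emph{shared} if $\xi_{n,i}$ and $\xi_{n',i}$ come from the same transmission. That transmission starts no earlier than $f_{i-1}(s_{n'})$, so $f_i(s_n)\ge f_{i-1}(s_{n'})+5$. If the link is not shared, then between $f_{i-1}(s_n)$ and $f_i(s_{n'})$ it spends at least $5$ units on a packet that is not $s_{n'}$-fresh, and at least $\xi_{n',i}$ on packets that are. Therefore
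\begin{equation}\label{eq:conflict}
\lambda_{n,i}\ge g_{i-1}-1\ \text{ if $i$ is shared},\qquad \lambda_{n',i}\ge5-g_{i-1}\ \text{ otherwise}.
\end{equation}

\emph{Step 2: One scale.} Let $\eta_i=\xi_{n',i}$ if link $i$ is not shared, and let $\eta_i$ be a new independent copy otherwise. By Lemma~\ref{lem:slot}, all the $\xi_{n,i}$ and $\eta_i$ are independent and uniform on $\{5,6\}$. Put
\[
G_h=d+\sum_{i\le h}(\eta_i-\xi_{n,i}),\qquad h_1=d^2/16,\qquad h_2=32d^2<k.
\]
Let $E$ be the event that $G_h>d/2$ for all $h\le h_1$ and $G_{h_2}\le-d$. By Kolmogorov's inequality, the first condition fails with probability at most $1/8$. The variable $G_{h_2}-d$ is a centered $\mathrm{Bin}(2h_2,1/2)$ variable, whose atoms are at most $(\pi h_2)^{-1/2}$. By symmetry, the second condition has probability at least $\frac12(1-4/\sqrt{32\pi})>0.3$. Hence $\Prob[E]\ge1/6$.

Suppose that $E$ holds and that $\Lambda_n+\Lambda_{n'}<d/8$. Let $i$ be the first link that is shared or has $g_i\le4$. By \eqref{eq:g}, $|g_h-G_h|<d/8$ as long as none of the links $1,\dots,h$ is shared. Since $G_{h_2}\le-d$, the link $i$ exists and $i\le h_2$. Moreover $i>h_1$. Otherwise $g_{i-1}>3d/8$, and we would have either $\lambda_{n,i}>3d/8-1\ge d/8$ if $i$ is shared, or $g_i>3d/8>4$ if it is not.

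Now $g_{i-1}>4$. If $\lambda_{n,i}<1$, then link $i$ is not shared by \eqref{eq:conflict}, and $2<g_i\le4$ by \eqref{eq:g}. In that case \eqref{eq:conflict} gives a loss of at least $1$ on link $i+1$, for $n$ or for $n'$.

Let $H_{n,q}$ be the event that $\lambda_{n,h}\ge1$ for some $h\in(h_1,h_2+1]$. We have shown that $E$ implies $H_{n,q}$, $H_{n',q}$, or $\Lambda_n+\Lambda_{n'}\ge d/8$. By Markov's inequality,
\begin{equation}\label{eq:scale}
\frac16\le\Prob[H_{n,q}]+\Prob[H_{n+d,q}]+\frac8d\big(\bar\Lambda_n+\bar\Lambda_{n+d}\big).
\end{equation}

\emph{Step 3: All scales.} The ranges $(h_1,h_2+1]$ are disjoint for different $q$, so $\sum_q\Prob[H_{n,q}]\le\bar\Lambda_n$. Sum \eqref{eq:scale} over $q\le q_k$ and over the first $k$ indices $n$ of the window. Every $n+d$ lies in the window, and $\sum_{q\ge1}32^{-q}=1/31$. We obtain
\[
\frac{kq_k}6\le\Big(2+\frac{16}{31}\Big)\sum_{n\text{ in the window}}\bar\Lambda_n\le3\sum_{n\text{ in the window}}\bar\Lambda_n.
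\]
Dividing by $6k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
In (i), $D_k(s)=D_k(s_n)$ for $s\in(n-1,n]$, so the claim follows from Lemmas~\ref{lem:age} and~\ref{lem:conv}.

For (ii), take $a_n=n$ and increasing generation times. Because $\pi$ is order-based, the numbers $\delta_n$ do not depend on the values of these times. By Lemma~\ref{lem:conv}, there are indices $0=n_0<n_1<\cdots$ with $6k\le n_{i+1}-n_i\le8k$ and $\delta_{n_i}\ge\frac{11}2k+\frac{q_k}{36}$ for $i\ge1$.

Fix $\beta\in(0,1)$. Set $s_{n_i}=n_i$, and give the packets strictly between $n_i$ and $n_{i+1}$ increasing generation times in $(n_i,n_i+\beta)$. For $s\in(n_i+\beta,n_{i+1}]$, we have $D_k(s)=D_k(s_{n_{i+1}})$. These $s$ have lower density at least $1-\beta$, so Lemma~\ref{lem:age} gives
\[
\bD_{k,\pi}\ge\bD_0+(1-\beta)\Big(\frac{11}2k+\frac{q_k}{36}\Big).
\]
Now consider the policy that forwards only the packets $n_i$, without waiting. These packets never meet, as each crosses the line within time $6k$. This policy has $\E D_k(s)=\frac{11}2k$ for the above $s$, and $D_k(s)\le14k$ for all other $s$. Hence $\bD_k^*\le\bD_0+\frac{11}2k+14k\beta$. Taking $\beta$ small completes the proof.
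\end{proof}

\section{Proof of Theorem \ref{thm:gen}}\label{app:gen}
\begin{lemma}\label{lem:fppLB}
If the links are NBU, then $\tau_j\le_{\rm st}D_j(s)$ for every policy and every $s$.
\end{lemma}
\begin{proof}
We generate the system as follows. Give each link $e$ an independent uniform variable $\omega_e\in(0,1)$. Let $\Phi_e(t)=\prod_r\bar F_e(w_r(t))$, where $w_r(t)$ is the service received up to time $t$ by the $r$-th $s$-fresh transmission on $e$. The first $s$-fresh completion on $e$ occurs at the first time that $\Phi_e(t)\le\omega_e$, and it is a completion of the transmission then in service. All other completions use independent randomness.

Given the history, with no such completion so far, $\omega_e$ is uniform on $(0,\Phi_e(t))$. So an $s$-fresh transmission that has received service $w$ survives $x$ more units with probability $\bar F_e(w+x)/\bar F_e(w)$, as the model requires.

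For $e=(u,v)$, we have $\sum_rw_r(t)\le t-f_u(s)$ when $t\ge f_u(s)$. The NBU property gives $\Phi_e(t)\ge\bar F_e(t-f_u(s))$. Thus $e$ delivers no $s$-fresh packet before time $f_u(s)+W_e$, where $W_e=\min\{x:\bar F_e(x)\le\omega_e\}$. These $W_e\sim F_e$ are independent. Tracing the first $s$-fresh arrival at $j$ back to the gateway gives $D_j(s)\ge\tau_j$.
\end{proof}

\begin{lemma}\label{lem:sens}
Let $\gamma$ be a minimizing path for $\tau_j$, chosen as a function of $(W_e)$, and let $c$ be as in \eqref{eq:cP}. Then
\[
\Var\tau_j\le96k\mu^2,\qquad\sum_em_e\Prob[e\in\gamma,\ W_e>c]\le\mu/2.
\]
\end{lemma}
\begin{proof}
Given the other weights, $\tau_j$ equals a constant plus $\min\{W_e,t_e\}$, where $t_e\in[0,\infty]$ is independent of $W_e$. The link $e$ belongs to $\gamma$ if $W_e<t_e$, and it does not if $W_e>t_e$. Hence
\begin{equation}\label{eq:geo}
\sum_e\E[W_e;W_e<t_e]\le\E\tau_j\le k\mu.
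\end{equation}
Let $W$ be NBU with distribution $F$ and mean $m$. Lemma~\ref{lem:mom} gives $\E[W;W\ge4m]\le(e^{-4}+4e^{-3})m$, and so
\begin{equation}\label{eq:bulk}
\E[W;W<4m]\ge3m/4.
\end{equation}
We claim that $\Var\min\{W,t\}\le96m\,\E[W;W<t]$ for all $t$. For $t\ge4m$, this follows from \eqref{eq:bulk} and $\Var W\le m^2$. For $0<t<4m$, put $x=t/8$. Since $mF(x)\le\E\min\{W,x\}\le x$, we have $F(x)\le1/2$. The NBU property then gives $\Prob[x<W\le2x]\ge\bar F(x)F(x)\ge F(x)/2$. Therefore
\[
\Var\min\{W,t\}\le t^2\Prob[W<t]\le3t^2\Prob[x<W<t]\le24t\,\E[W;W<t],
\]
which proves the claim.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that the variance of a function of independent variables is at most the sum, over the variables, of the expected conditional variance given all the others. With the claim and \eqref{eq:geo}, it gives the first bound.

For the second bound, use Lemma~\ref{lem:mom}, \eqref{eq:bulk}, and $c\ge4m_e$:
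\[
m_e\Prob[e\in\gamma,\ W_e>c]\le m_ee^{1-c/\mu}\,\Prob[t_e>c]\le\frac{4e^{-3}}{3k}\,\E[W_e;W_e<t_e].
\]
Now sum over $e$ and apply \eqref{eq:geo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The lower bound follows from Lemmas~\ref{lem:age} and~\ref{lem:fppLB} by letting $A\to\infty$.

For the upper bound, fix $s$. All links leaving the gateway start jobs at the same deterministic times. Number these released packets $0,1,\dots$, beginning with the first $s$-fresh one. Their release times satisfy $r_0\le f_0(s)+P$ and $r_n\ge r_0+nP$. Earlier packets have no effect on them.

Say that node $u\ne0$ \emph{accepts} packet $n$ at time $A_n(u)$ if it first receives $n$ at that time and has received no fresher packet up to and including that time. Set $A_n(u)=\infty$ if this never happens, and $A_n(0)=r_n$. On accepting a packet, a node starts sending it on all outgoing links.

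Define the \emph{shifted times} $B_n(u)=A_n(u)-nc$ and $J(u)=\min_nB_n(u)$. Since $B_n(u)\ge r_0+n(P-c)$, the minimum is attained, and $J(0)=r_0$. Call $n$ a \emph{record} at $u$ if $B_n(u)<B_{n'}(u)$ for all $n'>n$ and $B_n(u)<\infty$. The shifted times of the records increase with their index, and the first record attains $J(u)$. For $e=(u,v)$, let $W_{e,i}$ be the service time on $e$ of the $i$-th record at $u$, or an independent copy of $X_e$ if there is no such record.

\emph{Step 1: The $W_{e,i}\sim F_e$ are independent.} Whether $u$ accepts $n$ at time $t$ is determined by the transmissions of packets $n'\ge n$ that start strictly before $t$. The shifted starting times of these transmissions are less than $t-nc$. We can therefore generate the acceptances in order of shifted time, and reveal the service times of a packet on the links out of $u$ when $u$ accepts it.

At shifted time $B_n(u)$, before these service times are revealed, all acceptances with shifted time at most $B_n(u)$ are known. They determine whether $n$ is a record at $u$ and, if so, its rank $i$. Lemma~\ref{lem:slot} now applies.

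\emph{Step 2: A bound in shifted time.} Let $e=(u,v)$ with $v\neq0$ and $J(u)<\infty$. Suppose that $n$ is the $i$-th record at $u$. If its transmission on $e$ completes, then $v$ has accepted a packet of index at least $n$ by time $A_n(u)+W_{e,i}$. Hence $J(v)\le B_n(u)+W_{e,i}$.

Otherwise, some $n'>n$ has $A_{n'}(u)<A_n(u)+W_{e,i}$. Since $n$ is a record, $A_{n'}(u)>A_n(u)+c$, and so $W_{e,i}>c$. Moreover, there is a next record, and its shifted time is at most $B_{n'}(u)\le B_n(u)+W_{e,i}$.

Iterating this dichotomy gives
\[
J(v)\le J(u)+W_{e,1}+\one\{W_{e,1}>c\}Z_e,
\]
where $Z_e=W_{e,2}+W_{e,3}+\cdots$ is summed up to and including the first term that is at most $c$. The $Z_e$ are independent of the weights $(W_{e,1})$, and $\E Z_e=m_e/F_e(c)\le2m_e$.

Define $\tau_j$ and $\gamma$ from the weights $W_e=W_{e,1}$, and sum along $\gamma$. By Lemma~\ref{lem:sens},
\begin{equation}\label{eq:J}
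J(j)\le r_0+\tau_j+H,\qquad\text{where }H\ge0\text{ and }\E H\le\mu.
\end{equation}

\emph{Step 3: Undoing the shift.} Let $n^*$ be the first record at $j$, so that $f_j(s)\le J(j)+cn^*$. Let $T_n$ be the first time that $j$ holds a released packet of index at least $n$. Lemma~\ref{lem:fppLB}, applied with the release times as arrival times, gives $\tau_j\le_{\rm st}T_n-r_n$.

If $n\le n^*<2n$, then $T_n\le J(j)+2nc$. Since $P\ge4c$, this implies $T_n-r_n\le J(j)-r_0-nP/2$. Hence
\[
\Prob[n\le n^*<2n]\le\Prob\big[J(j)-r_0-\E\tau_j\ge nP/4\big]+\Prob\big[\E\tau_j-\tau_j\ge nP/4\big].
\]
Multiply by $2n$ and sum over $n=1,2,4,\dots$, using $\sum_n2n\one\{y\ge nP/4\}\le16y_+/P$. With \eqref{eq:J} and Lemma~\ref{lem:sens}, we get
\[
\E n^*\le\frac{16}P\big(\E|\tau_j-\E\tau_j|+\mu\big)\le\frac{176\,\mu\sqrt k}{P}.
\]
Consequently,
\[
\E D_j(s)\le\E\tau_j+P+\mu+\frac{176\,c\mu\sqrt k}P.
\]
By \eqref{eq:cP}, the last three terms are $O(\mu k^{1/4}\sqrt{\log(k+1)})$. Lemma~\ref{lem:age} completes the proof.
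\end{proof}

\section{Proof of Theorem \ref{thm:np}}\label{app:np}
Fix $s$ and a link $e=(u,v)$. At time $f_u(s)$, the transmission in progress on $e$, if there is one, has conditional mean remaining time at most $m_e$ by the NBUE property. The buffer retains the freshest waiting packet, so the next transmission is $s$-fresh. Thus $\E[f_v(s)-f_u(s)]\le2m_e$. Lemma~\ref{lem:age} bounds the average age by $\bD_0+2\sum_{e\in\mathcal P_j}m_e$, and Lemma~\ref{lem:treeLB} with $\ell_e=m_e$ gives the stated gap.

In the example, each link is fed at a long-run rate greater than its service rate. By induction along the line and the law of large numbers, almost surely every link is eventually always busy. So, with probability tending to one as $s\to\infty$, the first $s$-fresh packet to reach each link finds an older packet in service. By memorylessness, $D_k(s)$ converges in distribution to a sum of $2k$ independent exponential variables, two with each mean $m_i$. Lemma~\ref{lem:age}, with $A\to\infty$, shows that the average age is at least $\bD_0+2\sum_im_i$.

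Under preemptive LGFS, link $i$ serves $s$-fresh packets without interruption from time $f_{i-1}(s)$ to time $f_i(s)$. By memorylessness, $\E D_k(s)=\sum_im_i$. Hence $\bD_k^*\le\bD_0+\sum_im_i$, and the gap equals $\sum_im_i$. \hfill$\square$

\end{document}
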